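\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}{Background result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Deck}{\mathcal D}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[Reconstruction of decomposable and wide posets]
{Reconstruction of Highly Decomposable Posets\\ and of Posets of Large Width}
\author{Claude}
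\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an ordered set on $n\ge4$ points is reconstructible from its
deck if it is a lexicographic sum over an index set of at least two and at
most $cn$ points, if it has a proper autonomous subset of at least
$(\log n)^C$ points, or if its width is at least $n-cn/\log n$. Here $c$
and $C$ are absolute constants. The last statement answers Schr\"oder's
question on ordered sets of height one, except when the sizes of the two
ranks are within a logarithmic factor of each other. All three statements
come from a tail bound for the sizes of the maximal autonomous subsets in a
counterexample to the order reconstruction conjecture. The proof analyzes
the alternating chief factors of the automorphism group of the index set.
The second and third statements also hold for graphs.
\end{abstract}

\maketitle

\section{Introduction and main theorem}
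\label{sec:intro}

The conjecture of Kelly and Ulam asserts that a graph on at least three
vertices can be recovered from its unlabeled vertex-deleted subgraphs. It
has a counterpart for ordered sets, which is also open; see \cite{R05} and
\cite{S16} for its history. The \emph{cards} of a finite ordered set $P$
are the suborders $P-x$, and the \emph{deck} $\Deck(P)$ is the multiset of
their isomorphism types. We call $P$ \emph{reconstructible} if
$\Deck(Q)=\Deck(P)$ forces $Q\cong P$. The order reconstruction conjecture
says that this is so whenever $|P|\ge4$.

Schr\"oder singled out two test cases, width three and height one
\cite[Chapter~2, Remarks and Open Problems, item~9]{S16}. Cintioli
\cite{C26} recently settled the first, using the very restricted way in
which automorphisms act in width three. In height one there is no such
restriction: the automorphism group is arbitrary, and many points may have
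the same neighbors. Repeated points of this kind belong to a third open
case, that of decomposable ordered sets.

A nonempty subset of $P$ is \emph{autonomous} if each point outside it is
related in the same way to all of its points. Disconnected ordered sets
and linear sums are reconstructible \cite{KR94}. In any other ordered set
with at least two points, the maximal proper autonomous subsets form a
partition. We call them the \emph{pieces} of $P$, and we call the quotient
$T$ the \emph{index set}. The deck shows whether $P$ is decomposable
\cite{I93}, and if so it determines $T$ and the list of pieces
\cite{BGW,S22,S25}. The difficulty is to put the pieces in their places.

Brignall, Georgiou and Waters \cite[Theorem~4.1]{BGW}, working with graphs,
did this unless the family of pieces is closed under taking nonempty
substructures, and they left that case open. Their argument shows that in a
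counterexample on $n$ points every piece has fewer than $\sqrt{2n}$ points
and $n\le|T|(|T|+1)/2$. We know of no better general bounds. We replace the
first by a power of $\log n$ and the second by $n=O(|T|)$.

\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $C_0,c_0>0$ with the following property. Let
$P$ be a finite ordered set with $|P|\ge4$ that is not reconstructible, and
let $T$ be its index set. Then, for every $k\ge1$, at most
$C_0|T|\exp(-k^{c_0})$ pieces of $P$ have $k$ or more points.
\end{theorem}

\begin{corollary}\label{cor:posets}
There are absolute constants $C,c>0$ such that an ordered set $P$ on
$n\ge4$ points is reconstructible in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is a lexicographic sum of at least two and at most $cn$ nonempty
ordered sets;
\item $P$ has a proper autonomous subset with at least $(\log n)^C$ points;
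\item $P$ has width at least $n-cn/\log n$.
\end{enumerate}
In particular, an ordered set of height one is reconstructible unless each
of its two ranks has more than $cn/\log n$ points.
\end{corollary}

\begin{corollary}\label{cor:graphs}
There are absolute constants $C,c>0$ such that a graph on $n\ge4$ vertices
is reconstructible if it has a proper module with at least $(\log n)^C$
vertices, or a vertex cover with at most $cn/\log n$ vertices.
\end{corollary}

In Corollary~\ref{cor:posets}(i) nothing is assumed about the summands or
about the order that indexes them.

The obstacle is visible in a recent construction of Ivanov \cite{I26}.
Suppose that $\Aut(T)$ induces exactly the alternating group on $r$ points
of $T$. Replace these points by antichains of sizes $1,\dots,r$, in an even
or in an odd arrangement. Deleting a point from one of the last $r-1$
antichains makes two sizes equal, so the resulting cards do not reveal the
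parity. We show that every ambiguity involving many large pieces leads to
large alternating groups that act on very large subsets of $T$.

Two tools are used. The first is a form of M\"uller's counting argument
\cite{M77,ACKR} that remains valid after factoring out wreath products with
symmetric groups. The second shows that an alternating group acting with
small orbits on a binary structure extends to such a wreath product. An
induction alternates between the two and gives Theorem~\ref{thm:size}, a
statement about colorings of arbitrary binary structures.

Sections~\ref{sec:counting}--\ref{sec:size} prove that theorem and do not
mention ordered sets. Section~\ref{sec:deck} applies it to the index set.

\section{Conventions and background results}
\label{sec:background}

This section fixes notation and states the published results on which we
rely.

\subsection{Conventions}
All structures and groups are finite, suborders are induced, logarithms are
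natural unless a base is shown, and $[L]=\{1,\dots,L\}$. A \emph{binary
structure} is a set with some unary and binary relations. Groups act on the
left. If $U$ is invariant under $\Lambda$, then $\Lambda^U$ is the group
induced on $U$. A permutation of $U$ is \emph{supported on} $S$ if it fixes
every point of $U\setminus S$.

\subsection{Reconstruction results used}
Here $P$ and $Q$ are ordered sets with at least four points and
$\Deck(P)=\Deck(Q)$.

\begin{known}[Kelly's lemma]\label{ext:kelly}
$P$ and $Q$ have the same multiset of types of proper suborders.
\end{known}
\noindent Reference: \cite[Lemma~4.1]{KR94}.

\begin{known}[Degenerate sums]\label{ext:easy}
If $P$ is disconnected or is a linear sum of two nonempty ordered sets,
then $P\cong Q$.
\end{known}
\noindent Reference: \cite[Theorems~4.3 and~4.7]{KR94}.

\begin{known}[Index set and pieces]\label{ext:pieces}
Suppose that $P$ is connected, is not a linear sum, and has a piece with at
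least two points. Then the same is true of $Q$. Moreover, $P$ and $Q$ have
isomorphic index sets, the same multiset of types of pieces, and the same
multiset of cards obtained by deleting a point from a piece with at least
two points.
\end{known}
\noindent References: \cite[Lemma~2.1]{S25}, which rests on \cite{I93,S22}.
The index set can be read off any of the cards just mentioned. The graph
version is in \cite[Sections~2 and~3]{BGW}.

\subsection{Group-theoretic results used}

\begin{known}[Subgroups of small index]\label{ext:JL}
Let $1\le s\le L/10$. If $H\le\Alt(L)$ has index less than $\binom Ls$,
then there is an $H$-invariant set $D\subseteq[L]$ with $|D|<s$ and
$\Alt([L]\setminus D)\le H$.
\end{known}
\noindent Reference: \cite[Theorem~5.2A]{DM}.

\begin{known}[Unaffected stabilizers]\label{ext:babai}
Let $G$ be a permutation group whose orbits have at most $n_0$ points, and
let $\varphi\colon G\to\Alt(k)$ be onto, where $k>\max\{8,2+\log_2n_0\}$.
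Then $\varphi$ maps the pointwise stabilizer of
$\{z:\varphi(G_z)=\Alt(k)\}$ onto $\Alt(k)$.
\end{known}
\noindent Reference: Babai's Unaffected Stabilizer Theorem
\cite[Section~1.3]{B16}.

\begin{known}[Primitive groups]\label{ext:maroti}
A primitive group of degree $a$ that does not contain $\Alt(a)$ has order
less than $50a^{\sqrt a}$.
\end{known}
\noindent Reference: \cite[Corollary~1.1]{Ma02}.

We also use Scott's lemma: a subdirect product of nonabelian simple groups
is a direct product of diagonal subgroups on disjoint sets of coordinates.
The cited proofs of Results~\ref{ext:babai} and~\ref{ext:maroti} depend on
the classification of finite simple groups.

\section{Partial colorings and counting}
\label{sec:counting}

Until the end of Section~\ref{sec:size}, $K$ is a binary structure on a set
$V$, $\Lambda=\Aut(K)$, and $U$ is a nonempty $\Lambda$-invariant subset of
$V$. We first define the reconstruction problem to which the placement of
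pieces will be reduced.

\subsection{Ambiguous pairs}

\begin{definition}
A \emph{partial coloring} of $U$ is a map from a subset of $U$ to a finite
set of letters. Its \emph{cards} are its restrictions with one point fewer.
Two partial colorings are \emph{equivalent} if they lie in the same
$\Lambda$-orbit. They form an \emph{ambiguous pair} for $(K,U)$ if they are
not equivalent but their cards give the same multiset of $\Lambda$-orbits.
\end{definition}

Let $(m,m')$ be ambiguous. By the usual double counting, the proper
restrictions of $m$ and of $m'$ give the same multiset of orbits. Also, $m$
and $m'$ have equivalent cards, so some coloring equivalent to $m'$ differs
from $m$ in at most two points.

\begin{lemma}[Freezing]\label{lem:freeze}
Let $(m,m')$ be ambiguous for $(K,U)$, and let $U'\subseteq U$ be a
$\Lambda$-invariant set in which $m$ colors at least two points. Obtain
$K'$ from $K$ by adding the color classes of $m$ on $U\setminus U'$ as
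unary relations. After $m'$ is replaced by an equivalent coloring, the
restrictions of $m$ and $m'$ to $U'$ are ambiguous for $(K',U')$.
\end{lemma}
\begin{proof}
Suppose that $m$ colors $\kappa$ points, $k$ of them in $U'$. Its cards
color $(\kappa-1)k$ points of $U'$ in total, so $m'$ also colors $k$ points
of $U'$. Hence the cards obtained by erasing a point of $U'$ are matched
with each other. Using one matched pair, we may assume that $m'=m$ outside
$U'$. An element of $\Lambda$ that carries one such card to another then
preserves the coloring outside $U'$, and so lies in $\Aut(K')$. The
restrictions are inequivalent because $m$ and $m'$ are.
\end{proof}

\subsection{Lower bounds for orbits}
The next lemma uses the method of partial derivatives \cite{NW}. A similar
estimate for sparse polynomials appears in \cite{GKPT}.

\begin{lemma}[Counting monomials]\label{lem:monomials}
Let $\Phi\ne0$ be a real polynomial with $s$ monomials. Suppose that
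$\Phi(\mathbf 1+Ax)=\Phi(x)$, where $A$ is an invertible matrix and
$\mathbf 1=(1,\dots,1)$. Then every monomial $x^a$ of least degree in
$\Phi$ satisfies $\prod_i(a_i+1)\le s^2$.
\end{lemma}
\begin{proof}
Let $\Phi_0$ be the lowest homogeneous part of $\Phi$, and let $d$ be the
dimension of the span of its partial derivatives of all orders. The lowest
part of $\Phi(\mathbf 1+y)$ is $\Psi=\Phi_0\circ A^{-1}$, so there are $d$
multi-indices $j$ for which the $\partial^j\Psi$ are linearly independent.
The expansion of $x^j\partial^j\Phi$ at $\mathbf 1$ has lowest part
$\partial^j\Psi$. Hence these $d$ polynomials are independent. They involve
only monomials of $\Phi$, so $d\le s$.

Now choose $d$ derivatives of $\Phi_0$ that span all the others. Every
divisor of $x^a$ occurs in some derivative of $\Phi_0$, and therefore in a
chosen one. Each chosen derivative has at most $s$ monomials.
\end{proof}

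Suppose that $U$ is partitioned into sets $S$, called \emph{strips}, and
that each strip is identified with a product $Y_S\times[L_S]$. The sets
$Y_S\times\{i\}$ are its \emph{limbs}. Given $N_S\le\Sym(Y_S)$, the
\emph{type} of a limb under a partial coloring is the $N_S$-orbit of the
partial coloring that it induces on $Y_S$. A limb or a type is \emph{blank}
if it has no colored point.

\begin{lemma}[Counting modulo wreath products]\label{lem:wreathcount}
Suppose that $\Lambda$ permutes the strips and the limbs, and that
$W=\prod_S N_S\wr\Sym(L_S)$ is a normal subgroup of $\Lambda^U$. Let
$(m,m')$ be ambiguous, let $a_{S,\beta}$ be the number of limbs of $S$ that
have type $\beta$ under $m$, and put
\[
 \Pi(m)=\prod_S\ \prod_{\beta\text{ nonblank}}(a_{S,\beta}+1).
\]
Then $\Lambda m$ or $\Lambda m'$ contains at least $\frac14\Pi(m)^{1/2}$
orbits of $W$.
\end{lemma}
\begin{proof}
Take a variable $x_{S,\beta}$ for each nonblank type, and put
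$x_{S,\beta}=1$ when $\beta$ is blank. For a partial coloring $e$, let
$x^e$ be the product of the variables of its limbs. Two colorings give the
same monomial exactly when they are in the same $W$-orbit. Thus the number
$s$ of monomials of
\[
 \Phi=\sum_{g\in\Lambda}\bigl(x^{gm}-x^{gm'}\bigr)
\]
is the number of $W$-orbits in $\Lambda m\cup\Lambda m'$.

Replace each variable $x_{S,\beta}$ by the sum of the variables of all
restrictions of a representative of $\beta$. This substitution has the form
$x\mapsto\mathbf 1+Ax$ with $A$ unitriangular. It sends $x^e$ to the sum of
$x^{e'}$ over all restrictions $e'$ of $e$. The contributions of the proper
restrictions of $m$ and $m'$ cancel, so the substitution fixes $\Phi$.

The function $\Pi$ is constant on $\Lambda$-orbits. By
Lemma~\ref{lem:monomials}, $s^2$ is at least $\Pi(m)$ or at least
$\Pi(m')$. We may assume that $m$ and $m'$ differ on at most two limbs,
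whence $\Pi(m')\ge\Pi(m)/4$. So $s\ge\frac12\Pi(m)^{1/2}$.
\end{proof}

The last count is related to the minimum distance of Specht modules
\cite{LZ}. For distinct letters $\beta,\gamma$, let $E_{\gamma\beta}$ be
the linear operator on formal sums of colorings that sends a coloring to
the sum of all colorings obtained from it by changing one $\beta$ into
$\gamma$.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $\mathcal L$ and $\mathcal H$ be disjoint sets of letters, with
$|\mathcal L|=\ell$. Let $f\ne0$ be a real linear combination of maps
$U\to\mathcal L\cup\mathcal H$, each of which sends exactly $b$ points into
$\mathcal H$. If $E_{\gamma\beta}f=0$ for all $\gamma\in\mathcal L$ and
$\beta\in\mathcal H$, then $f$ has at least $(\ell+1)^b$ terms.
\end{lemma}
\begin{proof}
Identify the letters with distinct real numbers, so that the terms of $f$
form a finite subset of $\R^U$. Its standard monomials, for any monomial
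order, are a basis for the functions on this set and are closed under
division. Hence some standard monomial $x^j$ has nonzero pairing with $f$.
It suffices to show that at least $b$ of its exponents are $\ell$ or more.

By Lagrange interpolation, there are numbers $c_{\gamma\beta}$ such that
$\pi(\beta)+\sum_{\gamma\in\mathcal L}c_{\gamma\beta}\pi(\gamma)=0$ for all
$\beta\in\mathcal H$ and all polynomials $\pi$ of degree less than $\ell$.
The operator $\exp(\sum c_{\gamma\beta}E_{\gamma\beta})$ fixes $f$. It acts
multilinearly, replacing every occurrence of each $\beta\in\mathcal H$ by
the formal sum $\beta+\sum_\gamma c_{\gamma\beta}\gamma$. Suppose that
fewer than $b$ exponents are at least $\ell$. Then every term of $f$ has a
letter of $\mathcal H$ at a point whose exponent is less than $\ell$, so
its image has zero pairing with $x^j$. This is a contradiction.
\end{proof}

\section{Cutting automorphisms}
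\label{sec:cutting}

Liebeck \cite{L83} showed that a graph whose automorphism group is
$\Alt(L)$ has exponentially many vertices. We need a statement of this kind
when $\Alt(L)$ is only a quotient of a subgroup. The extension need not
split, even in polynomial degree \cite{GL}. We shall build the missing
automorphisms by a majority vote, which is where binarity is used.

Let $Y_1,\dots,Y_L$ be disjoint nonempty subsets of $U$, again called
limbs, with union $S$. Let $\Delta$ be the group of all elements of
$\Lambda$ that permute them, and let $M$ be a normal subgroup of $\Delta$
that induces $\Alt(L)$ on them. In this section we assume the following,
for an integer $s\ge1$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Every orbit of $M$ on $V$ has fewer than $2^s$ points, and
$L\ge50s^3$.
\item For some odd $p$ with $3\le p\le L-3$, an element of $\Delta^U$
permutes $p$ limbs cyclically and is supported on their union.
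\end{enumerate}

For $z\in V$, apply Result~\ref{ext:JL} to the image of the stabilizer
$M_z$. This gives a set $D(z)\subseteq[L]$ with $|D(z)|<s$. It is the
complement of the largest orbit of that image, so $D(gz)=gD(z)$ for
$g\in\Delta$. We have
\begin{equation}\label{eq:supports}
 D(z)=\{i\}\quad(z\in Y_i),\qquad D(z)=\varnothing\quad(z\in U\setminus S).
\end{equation}
Indeed, conjugating the element in (H2) by $M$ gives such an element $y$
for every $p$-cycle. If $x\in M$ and $y$ both fix the index $i$, then their
commutator on $U$ lies in $M^U$ and fixes $Y_i\cup(U\setminus S)$
pointwise. These commutators induce all of $\Alt([L]\setminus\{i\})$. As
$M_z$ fixes the index $i$ when $z\in Y_i$, we obtain \eqref{eq:supports}.

Put $b=2s+8$. Result~\ref{ext:babai}, applied to the preimage of $\Alt(J)$
in $M$, gives the following.
\begin{equation}\label{eq:local}
\parbox{0.84\textwidth}{If $J\subseteq[L]$ and $|J|\ge b$, then every
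element of $\Alt(J)$ is induced by an element of $M$ that fixes all $z$
with $D(z)\cap J=\varnothing$.}
\end{equation}

Choose $4s^2$ disjoint $b$-subsets of $[L]$ and call them \emph{windows}.
By (H1) at least two indices are left over. A point $z$ \emph{meets} a
window if $D(z)$ does, and \emph{misses} it otherwise. For a set $X$ of
windows, let $V(X)$ be the set of points that miss every window in $X$.

Let $\Delta_0$ consist of the elements of $\Delta$ that map each window
onto itself. They preserve every $V(X)$. Since $b$ is even,
\eqref{eq:local} provides for any two windows a \emph{swap}: an element of
$M$ that exchanges them, fixes the other indices, and fixes every point
that misses both. Swaps normalize $\Delta_0$.

For disjoint sets $R,X$ of windows, we say that $g\in\Delta_0$
\emph{requires $R$ on $V(X)$} if it fixes every point of $V(X)$ that misses
some window in $R$.

\begin{lemma}[Localization]\label{lem:localize}
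Let $R\ne\varnothing$ and $X$ be disjoint sets of windows, with at least
$s(s+1-|R|)$ windows outside $R\cup X$. Let $F\subseteq X$ with $|F|=s$. If
$g\in\Delta_0$ requires $R$ on $V(X)$, then some $g^*\in\Delta_0$ agrees
with $g$ on $V(X)$ and requires $R$ on $V(F)$.
\end{lemma}

The statement was suggested by the shift theorem for FI-modules \cite{N15}.

\begin{proof}
We use downward induction on $\rho=|R|$. If $\rho>s$, then no point meets
all of $R$, and we take $g^*=1$. Otherwise write $R=\{r_1,\dots,r_\rho\}$.
Choose distinct windows $t_1,\dots,t_\rho$ outside $R\cup X$ and distinct
windows $f_1,\dots,f_\rho$ in $F$. Let $w_i$ swap $r_i$ and $t_i$, and put
\[
 c_0=g,\qquad c_i=c_{i-1}\,w_i\,c_{i-1}^{-1}\,w_i^{-1}.
\]
We claim that
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $j\le i$, the element $c_i$ fixes all points that miss both
$r_j$ and $t_j$;
\item $c_i$ agrees with $g$ on $V(X\cup\{t_1,\dots,t_i\})$.
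\end{enumerate}
The set of points in (a) is invariant under $c_{i-1}$ and $w_i$. It is
fixed pointwise by $c_{i-1}$ if $j<i$, and by $w_i$ if $j=i$. This proves
(a). If $z$ lies in the set in (b), then $w_i^{-1}z$ lies in
$V(X\cup\{t_1,\dots,t_{i-1}\})$ and misses $r_i$. It is therefore fixed by
$g$, and hence by $c_{i-1}$. Thus $c_iz=c_{i-1}z=gz$.

Conjugate $c_\rho$ by the product of the swaps of $t_i$ and $f_i$, and call
the result $d_0$. By (a), $d_0$ requires $R$ on $V(F)$. By (b), it agrees
with $g$ on $V(X_0)$, where $X_i=X\cup\{t_{i+1},\dots,t_\rho\}$.

Suppose that $d_{i-1}$ requires $R$ on $V(F)$ and agrees with $g$ on
$V(X_{i-1})$. Then $d_{i-1}^{-1}g$ requires $R\cup\{t_i\}$ on $V(X_i)$, and
at least $s(s-\rho)$ windows lie outside $R\cup\{t_i\}\cup X_i$. The
induction hypothesis gives an element $e_i$ that agrees with
$d_{i-1}^{-1}g$ on $V(X_i)$ and requires $R\cup\{t_i\}$ on $V(F)$. So
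$d_i=d_{i-1}e_i$ requires $R$ on $V(F)$ and agrees with $g$ on $V(X_i)$.
Take $g^*=d_\rho$.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Let $I,J\subseteq[L]$ be disjoint, with $|I|\le2$ and $|J|\le b$. Suppose
that $g\in\Delta$ preserves $I$, and that $g|_U$ is supported on the limbs
indexed by $I\cup J$. Let $g_I$ be the permutation of $U$ that agrees with
$g$ on the limbs indexed by $I$ and fixes all other points. Then
$g_I\in\Delta^U$.
\end{lemma}
\begin{proof}
Choose the windows to avoid $I$, with $J$ inside one of them. Let
$F_1,\dots,F_{2s+1}$ be disjoint sets of $s$ windows each, where $F_1$
includes the window containing $J$. At least $s^2$ windows remain. We
construct $\phi_1,\dots,\phi_{2s+1}\in\Delta_0$ such that
\begin{equation}\label{eq:consistent}
 \phi_j=g_I\ \text{ on }U\cap V(F_j),\qquad
 \phi_i=\phi_j\ \text{ on }V(F_i\cup F_j).
\end{equation}

Take $\phi_1=g$, and suppose that $\phi_1,\dots,\phi_{j-1}$ have been
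found. Put $F^-=F_1\cup\dots\cup F_{j-1}$, and let $R(z)$ be the set of
windows in $F^-$ that $z$ meets. Call $R\subseteq F^-$ \emph{admissible} if
it is disjoint from some $F_i$ with $i<j$. Say that $\phi$ is
\emph{correct at $R$} if $\phi z=\phi_iz$ for all $z\in V(F_j)$ with
$R(z)=R$. By \eqref{eq:consistent}, this does not depend on the choice of
$i$.

Start with $\phi=w\phi_1w^{-1}$, where $w$ is a product of $s$ swaps that
exchanges $F_1$ and $F_j$. This element is correct at $\varnothing$. It
equals $g_I$ on $U\cap V(F_j)$, because $w|_U$ commutes with $g_I$.

Now treat the nonempty admissible sets in order of increasing size. Let $R$
be the next one, say with $R\cap F_i=\varnothing$, and put
$X=(F^-\setminus R)\cup F_j$. As $\phi$ is correct at all proper subsets of
$R$, the element $e=\phi^{-1}\phi_i$ requires $R$ on $V(X)$. Take $e^*$
from Lemma~\ref{lem:localize} with $F=F_j$, and replace $\phi$ by
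$\phi e^*$. The new $\phi$ agrees with $\phi_i$ on $V(X)$, so it is correct
at $R$. On $V(F_j)$ it has changed only at points with $R(z)\supseteq R$,
so it remains correct at the earlier sets. By \eqref{eq:supports}, a point
of $U$ with $R(z)\supseteq R$ meets no other window. It thus lies in
$V(X)\subseteq V(F_i)$ and receives the value $\phi_iz=g_Iz$. After the
last step we put $\phi_j=\phi$.

Each point meets at most $s$ windows, so any two points lie in a common
$V(F_j)$. By \eqref{eq:consistent}, the rule $\tau z=\phi_jz$ for
$z\in V(F_j)$ defines a map $V\to V$. On any two points it agrees with an
automorphism of $K$. Since $K$ is binary, $\tau$ is an automorphism, and
$\tau|_U=g_I$.
\end{proof}

\begin{corollary}[Wreath products]\label{cor:wreath}
Let $W_S$ be generated by the elements of $\Delta^U$ that are supported on
at most two limbs. Then $S$ can be identified with $Y_1\times[L]$ so that
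$W_S=N\wr\Sym(L)$, where $N$ consists of the elements of $\Delta^U$
supported on $Y_1$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cut}, an element that is supported on two limbs and
preserves both is a product of two elements supported on single limbs.

Let $i\ge2$, $I=\{1,i\}$, and let $J$ be a $b$-set disjoint from $I$. By
\eqref{eq:local} and \eqref{eq:supports}, some element of $M^U$ is
supported on the limbs indexed by $I\cup J$ and induces $(1\ i)$ times a
transposition of $J$. Cutting it gives $\tau_i\in\Delta^U$ that exchanges
$Y_1$ and $Y_i$ and is supported on their union. The restriction $n$ of
$\tau_i^2$ to $Y_1$ lies in $N$, and $\tau_in^{-1}$ is an involution. Use
these involutions to identify each $Y_i$ with $Y_1$. They generate
$\Sym(L)$, and together with $N$ they generate $W_S$.
\end{proof}

\section{Alternating chief factors}
\label{sec:chief}

We next locate the alternating groups to which Section~\ref{sec:cutting}
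will be applied. The arguments are standard; compare \cite{BLS}.

Fix a chief series $(\Lambda_i)$ of $\Lambda$, and let
$X=\Lambda_i/\Lambda_{i-1}$ be nonabelian. If a normal subgroup does not
centralize $X$, then its intersection with $\Lambda_i$ maps onto $X$. As
$X$ is perfect, the commutator of two such subgroups does not centralize
$X$ either. Hence there is a least normal subgroup $M(X)$ that does not
centralize $X$. It is perfect, lies in $\Lambda_i$, and maps onto $X$. The
kernel of this map contains every normal subgroup of $\Lambda$ that is
properly contained in $M(X)$. Different factors of the series give
different subgroups $M(X)$.

Let $\Lambda$ act on a set $\Omega$. For each orbit $Z$, fix a maximal
chain of block systems $\mathcal B_0,\mathcal B_1,\dots$ from the
singletons to $\{Z\}$, and let $G_j$ be the kernel of the action on
$\mathcal B_j$. We call $(Z,j)$, for $j\ge1$, a \emph{level}, and
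$G_j/G_{j-1}$ its \emph{section}. A block of $\mathcal B_j$ is the union of
$a$ blocks of $\mathcal B_{j-1}$, its \emph{children}, on which its
stabilizer acts primitively. The section is a subdirect product of normal
subgroups of these $|\mathcal B_j|$ primitive groups.

The level is \emph{giant} if $a\ge7$ and the primitive groups contain
$\Alt(a)$. If the section of a giant level is nontrivial, then by Scott's
lemma its even part is a direct product of diagonal copies of $\Alt(a)$.
These are permuted transitively by $\Lambda$. So the even part is a single
chief factor, of index at most $2^{|\mathcal B_j|}$ in the section. At any
other level, Result~\ref{ext:maroti} shows that the section has order at
most $(50a^{\sqrt a})^{|\mathcal B_j|}$; for $a\le6$ this is immediate.

We say that $X$ is \emph{located} at $(Z,j)$ if $M(X)$ lies in $G_j$ but
not in $G_{j-1}$. Refine $(G_j)$ to a chief series. The factor at the first
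term containing $M(X)$ is a quotient of $M(X)$, so it is
$\Lambda$-isomorphic to $X$. Thus the factors located at a level occur as
distinct chief factors of its section.

Call $X$ \emph{natural} if $M(X)$ acts nontrivially on $\Omega$ and $X$ is
located only at giant levels. Then $X\cong\Alt(L)^t$ with $L\ge7$. At each
location, each simple factor acts diagonally on the children of some
blocks. The union of these blocks, over all locations, is the \emph{strip}
of the simple factor. All transitive actions of $\Alt(L)$ of degree $L$ are
isomorphic. Hence, by merging the children that have the same stabilizer in
the simple factor, we divide the strip into $L$ \emph{limbs} of a common
size $q$. The group $\Lambda$ permutes the strips and the limbs, and $M(X)$
fixes every point of $\Omega$ outside the $t$ strips. We write
$t_X,L_X,q_X$ for these parameters.

\begin{lemma}[Three estimates]\label{lem:chief}
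There is an absolute constant $C_1$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The nonabelian factors $X$ for which $M(X)$ has an orbit of at least
$B$ points on $\Omega$ contain at most $C_1|\Omega|B^{-1/3}$ simple factors
in total, for every $B\ge2$.
\item If the chief series passes through the kernel of the action, then the
factors above the kernel that are not natural have orders with product at
most $e^{12|\Omega|}$.
\item The natural factors satisfy $\sum_Xt_XL_X\sqrt{q_X}\le4|\Omega|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Such a factor is located at a level $(Z,j)$ whose blocks have size
$\beta\ge B$. The section has
$O(|\mathcal B_j|a^{2/3})=O(|Z|\beta^{-1/3})$ nonabelian composition
factors. The block size at least doubles from one level to the next, so we
may sum over all levels.

(ii) We have $50a^{\sqrt a}\le e^{3a}$ and
$\sum_j|\mathcal B_{j-1}|\le2|Z|$. So the nonabelian factors located at
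some level that is not giant contribute at most $e^{6|\Omega|}$. The
composition factors of $\Lambda^\Omega$ are among those of the groups
$\Lambda^Z$, counted with multiplicity. Hence the abelian ones also
contribute at most $e^{6|\Omega|}$.

(iii) The sum equals $\sum_{\omega\in\Omega}\sum_Xq_X^{-1/2}$, where $X$
ranges over the natural factors with $\omega$ in a strip. At most one of
them is located at each level $(Z,j)$, and it has $q_X\ge2^{j-1}$. The
inner sum is therefore less than $4$.
\end{proof}

\section{The size of a structure with an ambiguous pair}
\label{sec:size}

We now show that an ambiguous pair with a large orbit can only live on a
very small part of its structure. Put $\Theta(h)=\exp(e^{h/50})$.

\begin{theorem}\label{thm:size}
There is an absolute constant $h_0$ with the following property. If
$(m,m')$ is ambiguous for $(K,U)$ and $|\Lambda m|\ge e^{h|U|}$ with
$h\ge h_0$, then $|V|\ge\Theta(h)|U|$.
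\end{theorem}

\begin{proof}
We prove a stronger statement. An \emph{$h$-system} for an ambiguous pair
is a $\Lambda$-invariant partition $\Omega$ of $U$ into \emph{cells},
together with groups $W_C\le\Sym(C)$ for $C\in\Omega$, such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $W=\prod_CW_C$ is a normal subgroup of $\Lambda^U$;
\item $W_C$ has index at most $e^{h/20}$ in the group induced on $C$ by its
stabilizer in $\Lambda$;
\item $\Lambda m$ or $\Lambda m'$ contains at least $e^{h|\Omega|}$ orbits
of $W$.
\end{enumerate}
We show by induction on $u=|\Omega|$ that an $h$-system with $h\ge h_0$
forces $|V|\ge\Theta(h)u$. The theorem is the case in which all cells are
singletons. We may assume that (S3) holds for $m$. The integers $r$ and $y$
introduced below exceed $h/10$. We take $h_0$ so large that all the stated
numerical inequalities hold.

\subsection*{Choice of a scale}
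Take a chief series of $\Lambda$ through the kernel $G$ of the action on
$\Omega$. Let $A\le\Lambda$ be the stabilizer of the $W$-orbit of $m$. For
a factor $X=\Lambda_i/\Lambda_{i-1}$, let $\varepsilon(X)$ be the logarithm
of the index in $X$ of the image of $A\cap\Lambda_i$. Then
\[
 hu\le\log[\Lambda:A]=\log[G:G\cap A]+\sum_{X\text{ above }G}\varepsilon(X).
\]
The first term on the right is at most $hu/20$, by (S2). By
Lemma~\ref{lem:chief}(ii), the natural factors contribute at least
$(0.95h-12)u$.

For a natural factor write $\varepsilon(X)=t_XL_Xx_X$, so that
$x_X\le\log L_X$. By Lemma~\ref{lem:chief}(iii), those with
$x_X\le h\sqrt{q_X}/10$ contribute at most $0.4hu$. The others contribute
at least $2u$. Classify them by $r=\lceil\log L_X\rceil$ and
$y=\lceil x_X\rceil$, so that $h/10<y\le r$. Since
$\sum_{r\ge2}\sum_{y\le r}r^{-3}<1$, some class contributes at least
$2u/r^3$. Fix this class. Each of its strips contributes at most $re^r$, so
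it has at least $2u/(r^4e^r)$ strips. Its factors satisfy
\begin{equation}\label{eq:scale}
 q_X\le y^2\le r^2,\qquad L_X>\max\{e^{r-1},e^{h/10}\}.
\end{equation}
These strips are pairwise disjoint. Otherwise two factors of the class
would be located at different levels of one orbit, and the limbs of the
higher one would have more than $e^{r-1}$ cells, contrary to
\eqref{eq:scale}.

Put $s=\lfloor e^{r/4}\rfloor$. Call a factor $X$ of the class, and its
strips, \emph{good} if every orbit of $M(X)$ on $V$ has fewer than $2^s$
points.

\subsection*{Case I: at most half of the strips are good}
Lemma~\ref{lem:chief}(i), applied to the action on $V$, gives
\[
 |V|\ge\frac{2^{s/3}u}{C_1r^4e^r}\ge\exp(e^{r/5})\,u\ge\Theta(h)u .
\]

\subsection*{Case II: more than half of the strips are good}
From now on we regard strips and limbs as subsets of $U$. Let $U'$ be the
union of the good strips and let $u'$ be their number, so that
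$u/(r^4e^r)\le u'<u$. Put
\[
 h'=e^{y/16}\sqrt r .
\]
We shall make the good strips into the cells of an $h'$-system.

\medskip\noindent\emph{The groups.}
Let $S$ be a strip of a good factor $X$, and write $L=L_X$, $q=q_X$ and
$M=M(X)$. Hypothesis (H1) of Section~\ref{sec:cutting} holds. For (H2),
choose a prime $p$ with $L/4<p\le L/2$. By \eqref{eq:scale}, $p$ exceeds
both $q$ and $e^{h/20}$. Choose $g\in M$ of $p$-power order whose image in
$X$ is a $p$-cycle in the simple factor belonging to $S$. As $p>q$, it
preserves every cell $C$ outside the $p$ limbs that it moves. By (S1) and
(S2), it acts on each such cell as an element of $W_C$. Multiplying $g|_U$
by an element of $W$ gives (H2).

Corollary~\ref{cor:wreath} now provides $W_S=N\wr\Sym(L)\le\Lambda^U$. The
description of $W_S$ by generators shows that the product $W'$ of these
groups, over all good strips, is normal in $\Lambda^U$.

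\medskip\noindent\emph{The indices.}
Every coset of $W_S$ in the group induced on $S$ contains an element
$(g_1,\dots,g_L)$ that preserves each limb. Its commutators with the
transpositions lie in $W_S$, so all the $g_i$ are congruent modulo $N$. The
coset is therefore determined by $g_1N$. Since $N$ contains $W_C$ for each
of the $q$ cells $C$ in the first limb, the index of $W_S$ is at most
\begin{equation}\label{eq:index}
 q!\,e^{qh/20}\le e^{3y^3}\le e^{h'/20}.
\end{equation}

\medskip\noindent\emph{The number of types.}
Suppose that, under $m$, the strip $S$ has $\nu_S$ nonblank limbs, of $d_S$
distinct types. Put $z_S=(\nu_S/L)\log d_S$, with $z_S=0$ if $\nu_S=0$.
After conjugating $\Sym(L)$ by an element of $N^L$, we may assume that
limbs of the same type carry identical colorings.

Let $I$ be a set of five limbs of $S$ of the same type, and let
$\alpha,\alpha'\in\Alt(I)\le\Sym(L)$. Choose $g\in M^U$ that moves $I$ to a
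disjoint set of limbs. Then $\alpha g\alpha^{-1}g^{-1}$ lies in $M^U$, and
its commutator with $\alpha'$ is the commutator of $\alpha$ and $\alpha'$.
Hence $\Alt(I)\le M^U$. This group fixes $m$.

It follows that the image of $A\cap M$ in $X$ contains the alternating
group on every class of at least five limbs of equal type in a strip. The
product of these groups for $S$ has index in $\Alt(L)$ at most $3^L$ times
the number of rearrangements of the types. That number is at most
$2^Le^{Lz_S}$. Therefore
\[
 t_XLx_X=\varepsilon(X)\le\sum_SL(\log6+z_S),
\]
where $S$ ranges over the strips of $X$. Since $x_X>y-1$, the mean of $z_S$
over all good strips is at least $y-3\ge y/2$. The strips with
$z_S\ge y/4$ contribute at least $y/4$ to this mean.

With the notation of Lemma~\ref{lem:wreathcount}, put
$H_S=\frac12\sum_\beta\log(a_{S,\beta}+1)$, summed over the nonblank types.
Suppose that $z_S\ge y/4$. Then $d_S\ge e^{y/4}$ and $\nu_S\ge L/r$. We
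have $H_S\ge d_S/3$ and $H_S\ge\frac12\log\nu_S\ge r/3$. Hence
\[
 H_S\ge\tfrac13\sqrt{d_Sr}\ge(\log d_S)\,d_S^{1/4}\sqrt r\ge z_Sh'.
\]
Summing over the good strips, we get
\begin{equation}\label{eq:credit}
 \sum_SH_S\ge\frac y4\,h'u'\ge(h'+2)u'.
\end{equation}

\medskip\noindent\emph{The induction step.}
Apply Lemma~\ref{lem:freeze} to $U'$, in which $m$ colors at least two
points. We obtain an ambiguous pair for $(K',U')$, where $K'$ is a binary
structure on $V$. The group $\Aut(K')$ is a subgroup of $\Lambda$. It
contains all lifts of elements of $W'$, because these fix $U\setminus U'$
pointwise. So the good strips, with the groups $W_S$, satisfy (S1), and
they satisfy (S2) for $h'$ by \eqref{eq:index}. By
Lemma~\ref{lem:wreathcount} and \eqref{eq:credit}, they also satisfy (S3)
for $h'$.

Finally, $h'\ge e^{h/160}\sqrt r$. Thus $h'\ge h_0$ and
$\Theta(h')\ge r^4e^r\Theta(h)$. The induction hypothesis gives
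$|V|\ge\Theta(h')u'\ge\Theta(h)u$.
\end{proof}

\begin{remark}[The double exponential is the right order]\label{rem:sharp}
The following is a variant of the construction in \cite{I26}. Let $U=[r]$
and $V=U\cup\Alt(r)$, with the relations $\{(g,g(i)):g\in\Alt(r)\}$ for
$i\in[r]$. Then $\Lambda^U=\Alt(r)$. A coloring of $r-1$ points of $U$ by
distinct letters and its image under a transposition form an ambiguous
pair. Here we may take $h=\log r-O(1)$, and $|V|=\exp(e^{(1+o(1))h})$.
\end{remark}

\section{Passage to the deck}
\label{sec:deck}

We return to ordered sets. Throughout this section, $P$ and $Q$ are
nonisomorphic ordered sets on $n\ge4$ points with the same deck. By
Result~\ref{ext:easy}, $P$ has an index set $T$ and pieces.

\begin{proposition}[Pieces containing a given suborder]\label{prop:pieces}
Let $\ell$ be an integer larger than an absolute constant, and let $Z$ be
any ordered set with $\ell^2+1$ points. Then at most
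$|T|\exp(-\ell^{1/150})$ pieces of $P$ contain a copy of $Z$.
\end{proposition}
\begin{proof}
We may assume that some piece contains $Z$. By Result~\ref{ext:pieces}, we
may take $T$ to be the index set of $Q$ as well. Let $\mu$ and $\mu'$
assign to each point of $T$ the type of its piece in $P$ and in $Q$. The
decomposition into pieces is canonical, so two such assignments give
isomorphic ordered sets exactly when they lie in the same $\Aut(T)$-orbit.
Put
\[
 f=\sum_{g\in\Aut(T)}(g\mu-g\mu').
\]

For a type $\beta$ with at least two points, let $d_{\gamma\beta}$ be the
multiplicity of $\gamma$ in the deck of $\beta$. The equality of cards in
Result~\ref{ext:pieces} gives $\sum d_{\gamma\beta}E_{\gamma\beta}f=0$. All
terms of $f$ have the same multiset of values, so different pairs
$(\gamma,\beta)$ produce terms with different multisets of values. Hence
$E_{\gamma\beta}f=0$ whenever $\gamma$ is a card of $\beta$. For distinct
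$\beta,\delta,\gamma$ we have
$E_{\gamma\beta}=E_{\gamma\delta}E_{\delta\beta}-E_{\delta\beta}E_{\gamma\delta}$.
Therefore
\begin{equation}\label{eq:lowering}
 E_{\gamma\beta}f=0\quad\text{whenever $\gamma$ is a nonempty proper
 suborder of $\beta$.}
\end{equation}

Choose suborders $Z_1\subset\dots\subset Z_{\ell^2+1}=Z$ with $|Z_i|=i$.
For $0\le k\le\ell$, let $U_k$ be the set of points of $T$ whose piece in
$P$ contains a copy of $Z$ or is isomorphic to some $Z_i$ with $i>k\ell$.
We must bound $|U_\ell|$. If $|U_{k+1}|\le|U_k|/2$ for all $k<\ell$, then
$|U_\ell|\le2^{-\ell}|T|$ and we are done. Otherwise fix $k$ with
$|U_{k+1}|>|U_k|/2$, and put
\[
 U=U_k,\qquad \mathcal L=\{Z_{k\ell+1},\dots,Z_{k\ell+\ell}\},\qquad
 \mathcal H=\mu(U_{k+1}).
\]
Every member of $\mathcal L$ is a proper suborder of every member of
$\mathcal H$, and $U=\mu^{-1}(\mathcal L\cup\mathcal H)$.

Let $f_U$ be the sum of the terms of $f$ that agree with $\mu$ outside $U$.
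As $\mu$ takes no value in $\mathcal L\cup\mathcal H$ there, $f_U$
satisfies \eqref{eq:lowering} for $\gamma,\beta\in\mathcal L\cup\mathcal H$.
In particular its coefficients cannot all be positive. So we may assume
that $\mu'=\mu$ outside $U$. Let $K$ be $T$ together with the color classes
of $\mu$ outside $U$, and let $\Lambda=\Aut(K)$. Then
$f_U=\sum_{g\in\Lambda}(g\mu-g\mu')$.

Regard $\mu|_U$ and $\mu'|_U$ as partial colorings, reading the letter
$\gamma_0=Z_{k\ell+1}$ as ``uncolored''. They are inequivalent, and the
identity $\sum_\beta E_{\gamma_0\beta}f_U=0$, summed over the other letters
of $\mathcal L\cup\mathcal H$, says that their cards agree. So they form an
ambiguous pair. By Lemma~\ref{lem:interp}, their two orbits together have
at least $(\ell+1)^{|U|/2}$ elements. One of them therefore has at least
$\ell^{|U|/3}$. Theorem~\ref{thm:size}, with $h=\frac13\log\ell$, gives
\[
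 |U_\ell|\le|U|\le|T|\exp(-\ell^{1/150}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Dilworth's theorem, a piece with more than $\ell^4$ points contains a
chain or an antichain with $\ell^2+1$ points. For large $\ell$,
Proposition~\ref{prop:pieces} shows that there are at most
$2|T|\exp(-\ell^{1/150})$ such pieces. The theorem follows with
$c_0=1/700$ and a suitable $C_0$.
\end{proof}

For large width we also need M\"uller's argument in its usual role. It
bounds the number of distinct attachments of the points of an antichain,
but not their multiplicities.

\begin{lemma}[Distinct attachments]\label{lem:attach}
Let $A$ be an antichain of $P$, and let $B=P-A$ have $N$ points. Then the
points of $A$ are related to $B$ in at most $2+2N\log_2n$ distinct ways.
\end{lemma}
\begin{proof}
Take one variable for each way of relating a new point to the points of
$B$. For an embedding $e$ of $B$ in $P$ or $Q$, let $x^e$ be the product of
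the variables of the points outside $e(B)$. Put
\[
 \Phi=\sum_{e\colon B\to P}x^e-\sum_{e\colon B\to Q}x^e .
\]
The difference $\Phi(\mathbf 1+x)-\Phi(x)$ is a signed sum of contributions
of proper suborders, so it vanishes by Result~\ref{ext:kelly}.

Let $x^a$ be the monomial of the inclusion $B\to P$. Suppose that it also
arises from an embedding $e\colon B\to Q$. Since $P$ and $Q$ have equally
many comparable pairs, $Q-e(B)$ is then an antichain, and $P\cong Q$. This
is false, so $x^a$ occurs in $\Phi$. The polynomial $\Phi$ is homogeneous
and has at most $2n^N$ monomials. If $x^a$ involves $k$ distinct variables,
Lemma~\ref{lem:monomials} gives $2^k\le4n^{2N}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:posets}]
We show that $P$ satisfies none of (i)--(iii) for suitable constants.
Summing the bound of Theorem~\ref{thm:main} over $k$ gives $n\le C_2|T|$,
with $C_2$ absolute. Every proper autonomous subset lies in a piece. Hence
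a partition of $P$ into at least two autonomous sets has at least
$|T|\ge n/C_2$ parts. This excludes (i).

If some piece has $k$ points, then $1\le C_0n\exp(-k^{c_0})$. This excludes
(ii).

Finally, let $A$ be a largest antichain and put $N=n-|A|$. Since $P$ is
connected, $N\ge1$. The points of $A$ with a given attachment form an
autonomous set. So Lemma~\ref{lem:attach} gives
\begin{equation}\label{eq:indexbound}
 |T|\le N+2+2N\log_2n\le8N\log n .
\end{equation}
Thus $N\ge n/(8C_2\log n)$, which excludes (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Results~\ref{ext:kelly}--\ref{ext:pieces} hold for graphs, with joins in
place of linear sums \cite{BGW}. Proposition~\ref{prop:pieces} and
Lemma~\ref{lem:attach} therefore hold for graphs with the same proofs.
Consider a graph that is not reconstructible. Taking for $Z$ an induced
subgraph of a largest piece, we see that every piece has
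$O((\log n)^{300})$ vertices. Taking $Z$ edgeless, we see that the
independence numbers of the pieces have sum $O(|T|)$. If there is a vertex
cover with $N$ vertices, this sum is at least $n-N$. By
\eqref{eq:indexbound}, $n=O(N\log n)$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

A counterexample to the order reconstruction conjecture must have an index
set of linear size, pieces of at most polylogarithmic size, and at least
$cn/\log n$ points outside every antichain. The proof places no restriction
on the automorphism group of the index set. It uses only that this group is
the full automorphism group of a binary structure.

We have not proved the conjecture for all decomposable ordered sets. For
instance, the theorem gives no information when a single piece has two
points and all others have one. The height-one problem remains open for
ranks of comparable size, and our results do not settle the case of bounded
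width. We have made no attempt to optimize the constants.
Remark~\ref{rem:sharp} shows that in Theorem~\ref{thm:size} only the
coefficient of $h$ can be substantially improved.

\end{document}
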